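# Splitting types and the order of the pole in Hilbert's twenty-first problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Plemelj, any monodromy representation of the sphere with $k$ punctures comes from a regular singular system that is Fuchsian at all punctures but one. We prove that the Poincaré rank one must allow at the remaining puncture is $k/2+O(k^{5/6})$, where the worst case is taken over all dimensions. In dimensions three and four it is $k/4+O(k^{5/6})$ and $k/3+O(k^{5/6})$. For each representation we also express the least rank, up to an absolute additive constant, in terms of splitting types of logarithmic bundles.

*Mathematics Subject Classification:* 34M50, 34M35, 14H60.

## 1. Introduction

This paper concerns a quantitative form of Hilbert's twenty-first problem. Let $S\subset\mathbb P^1(\mathbb C)$ be a set of $k\ge3$ points, and let
$$\chi:\pi_1(\mathbb P^1\setminus S)\to \mathrm{GL}_n(\mathbb C),\qquad n\ge2,$$
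be a representation. A *realization* of $\chi$ is a system $dy=\omega y$ with regular singularities and monodromy $\chi$, where $\omega$ is a matrix of rational $1$-forms holomorphic outside $S$. Its *Poincaré rank* at $p\in S$ is the least $s\ge0$ such that $\omega$ has a pole of order at most $s+1$ at $p$. It is *Fuchsian* at $p$ if this rank is $0$.

Hilbert asked for a realization that is Fuchsian everywhere. Plemelj [P] constructed one that is Fuchsian outside a prescribed point, and Bolibruch [B] showed that the exception cannot always be removed. We consider two integers:

- $e_p(\chi)$, the least Poincaré rank at $p$ of a realization that is Fuchsian on $S\setminus\{p\}$;
- $e(\chi)$, the least sum of the Poincaré ranks of a realization.

**Problem 1.1.** How large can $e_p(\chi)$ and $e(\chi)$ be?

We refer to [AB] and [GP] for the history. The following results are known:

- if $\chi$ is irreducible, then $e_p(\chi)=0$ (Bolibruch and Kostov, see [AB], [K]);
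- the same holds if $n=2$, or if one local monodromy is diagonalizable (see [AB]);
- for $n\ge3$ and $(n,k)\ne(3,3)$, there are representations with $e(\chi)\ge1$ ([B], [AB]);
- in general $e_p(\chi)\le(n-1)(k-1)$ (Vyugin and Gontsov [VG], see also [GV]).

To state our result, put $q_j=j(n-j)/2$. Let $E\simeq\bigoplus\mathcal O(d_i)$ be a vector bundle of rank $n$ on $\mathbb P^1$, with $d_1\ge\dots\ge d_n$ and slope $\mu=\frac1n\sum d_i$. Its *level* $\ell(E)$ is the least real $g\ge0$ such that
$$d_1+\dots+d_j-j\mu\le g\,q_j\qquad(0<j<n).$$
Let $\ell(\chi)$ be the least level of a bundle carrying a connection with monodromy $\chi$ and logarithmic poles on $S$.

**Theorem 1.2.** *Fix $S$ and $n$ as above.*

*(i) For every $\chi$ and every $p\in S$,*
$$\ell(\chi)\le e(\chi)\le e_p(\chi)\le\lceil\ell(\chi)\rceil+4 .$$

*(ii) There is a $\chi$ with*
$$\ell(\chi)\ge\frac1{n-1}\left\lfloor\frac{(n-2)(k-2)}2\right\rfloor .$$

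*(iii) For every $\chi$,*
$$\ell(\chi)\le\frac{k-2}2+32\,k^{5/6}.$$
*If all irreducible constituents of $\chi$ have dimension at most $3$, the term $\frac{k-2}2$ can be replaced by $\frac{(n-2)(k-2)}{2(n-1)}$.*

This answers Problem 1.1 to leading order in $k$.

**Corollary 1.3.** *For every $S$ and $p\in S$, with maxima taken over representations of all dimensions,*
$$\lceil k/2\rceil-1\ \le\ \max_\chi e(\chi)\ \le\ \max_\chi e_p(\chi)\ \le\ k/2+34\,k^{5/6}.$$
*In dimension $3$ both maxima are $k/4+O(k^{5/6})$. In dimension $4$ both are $k/3+O(k^{5/6})$.*

**Remark 1.4.** (1) By (i), $e_p(\chi)\le e(\chi)+4$. So allowing higher poles at several points saves at most four units.

(2) We do not determine the exact maxima, and we do not claim that the exponent $5/6$ is optimal. For a fixed $n\ge5$, the theorem only places the coefficient of $k$ between $\frac{n-2}{2(n-1)}$ and $\frac12$.

The plan is as follows. In §2 we set up the language of lattices, as in [D] and [CC], and deduce the corollary. In §3 we prove (i) by degenerating to a commutative problem, which is solved with flags in general position. In §4 we prove (ii). The obstruction used there is Bolibruch's: a reducible representation whose local monodromies are single Jordan blocks. We combine it with a scalar equation, whose bundle is very unstable.

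Section 5 contains the main argument, the proof of (iii). An irreducible logarithmic connection has level at most $k-2$. Above half of this value, the subbundles responsible for the level belong to osculating flags, that is, to branched opers (cf. [BD]). Such a flag is only slightly branched at most points of $S$. Spreading the exponents at such a point lowers the degree of the subbundle at almost the maximal rate. The same operation pushes the slopes of the different constituents apart, and the two effects balance at level $k/2$.

## 2. Preliminaries and notation

### 2.1 Connections and lattices

Put $r=k-2$, so that $\Omega^1(S)\simeq\mathcal O(r)$. By the Riemann–Hilbert correspondence [D], $\chi$ determines an algebraic bundle on $\mathbb P^1\setminus S$ with a regular singular connection $\nabla$. Let $M$ be its generic fibre.

When working at $p\in S$, we take an affine coordinate $z$ vanishing at $p$ and write
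$$\mathfrak o=\mathbb C[[z]],\qquad M_p=M\otimes\mathbb C((z)),\qquad\theta=\nabla_{z\,d/dz}.$$
An *extension* $E$ of the bundle to $\mathbb P^1$ amounts to the choice of an $\mathfrak o$-lattice $L_p\subset M_p$ for each $p\in S$. The Poincaré rank of a lattice $L$ is the least $s\ge0$ with $z^s\theta L\subset L$. The lattice is *logarithmic* if $s=0$, and its *residue* is then the action of $\theta$ on $L/zL$. Realizations of $\chi$ are the extensions that are trivial as bundles, written in a basis of global sections.

We use two standard facts ([D], [AB]).

- Logarithmic lattices exist. The classes modulo $\mathbb Z$ of their residue eigenvalues, with multiplicities, do not depend on the lattice. For any choice of one representative in each class, some logarithmic lattice has these representatives as its eigenvalues.
- The degree of a logarithmic extension is minus the sum of the traces of its residues (Fuchs's relation).

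Given two lattices $L,L'$, there is a basis $(e_i)$ of $L'$ with $L=\bigoplus\mathfrak o z^{a_i}e_i$ and $a_1\le\dots\le a_n$. We call the $a_i$ the *invariants of $L$ in $L'$*. For $0\ne\omega\in\bigwedge^jM_p$, let $v_L(\omega)$ be the largest $\nu$ with $\omega\in z^\nu\bigwedge^jL$.

A basis of a lattice is *triangular* if $\theta e_i\in\mathfrak oe_1+\dots+\mathfrak oe_i$ for all $i$. Let $\lambda_i$ be the diagonal entries of the residue in such a basis. For integers $a_1\le\dots\le a_n$, the lattice $\bigoplus\mathfrak oz^{a_i}e_i$ is again logarithmic, with eigenvalues $\lambda_i+a_i$.

**Lemma 2.1** (Levelt). *Every logarithmic lattice has a triangular basis with $\operatorname{Re}\lambda_1\le\dots\le\operatorname{Re}\lambda_n$.*

*Proof.* Let $\lambda_1$ be a residue eigenvalue of least real part. No $\lambda_1-j$ with $j\ge1$ is an eigenvalue, so an eigenvector lifts, order by order, to a solution of $\theta e_1=\lambda_1e_1$. Continue with $L/\mathfrak oe_1$. ∎

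Applying the lemma to graded pieces also gives triangular bases adapted to any $\theta$-stable filtration of $M_p$, without the ordering of eigenvalues.

### 2.2 Splitting types

For $x\in\mathbb R^n$, let $\bar x$ be $x$ with its mean subtracted from each entry. Put
$$\rho=\Big(\tfrac{n-1}2,\tfrac{n-3}2,\dots,-\tfrac{n-1}2\Big),\qquad P_n=\Big\{x:\ \sum_i x_i=0,\ \ \sum_{i\in I}x_i\le q_{|I|}\ \text{ for all }I\Big\}.$$
The polytope $P_n$ is the convex hull of the permutations of $\rho$ [R]. It satisfies $P_n=-P_n$, and its points have $|x_i|\le(n-1)/2$. For any $x$,
$$\bar x_1+\dots+\bar x_j=\sum_{i=1}^{n-1}c_{ij}(x_i-x_{i+1}),\qquad c_{ij}=\min(i,j)-\frac{ij}n\ge0,\qquad\sum_ic_{ij}=q_j.\tag{1}$$
In particular, if $x$ is monotone and consecutive entries differ by at most $g$, then $\bar x\in gP_n$.

Let $d(E)$ be the splitting type of an extension $E$. A subspace $F\subset M$ of dimension $j$ defines a subbundle $F\cap E$, and we set
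$$\delta_E(F)=\deg(F\cap E)-j\mu(E).$$
The largest degree of a subbundle of rank $j$ is $d_1+\dots+d_j$. Hence
$$\ell(E)\le g\iff\bar d(E)\in gP_n\iff\delta_E(F)\le g\,q_{\dim F}\ \text{ for all }F .$$
Multiplying a lattice by a power of $z$ changes neither $\delta_E$ nor $\ell(E)$.

**Lemma 2.2.** *(1) Let $\sigma$ be the concatenation of the splitting types of the graded pieces of a filtration of $E$ by subbundles. Then $d(E)$ is a convex combination of permutations of $\sigma$.*

*(2) Suppose that $E$ and $E'$ differ only at $p$, and that the invariants $a$ of $L_p$ in $L'_p$ satisfy $\bar a\in gP_n$. Then $|\delta_{E'}(F)-\delta_E(F)|\le g\,q_{\dim F}$ for all $F$. In particular $\ell(E')\le\ell(E)+g$.*

*Proof.* (1) Intersect a subbundle of rank $j$ with the filtration. Its degree is then at most a sum of $j$ entries of $\sigma$. So $\sigma$ majorizes $d(E)$, which is equivalent to the assertion [R].

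(2) If $\omega$ spans $\bigwedge^jF$, then
$$\delta_{E'}(F)-\delta_E(F)=v_{L'_p}(\omega)-v_{L_p}(\omega)-\frac jn\sum_ia_i.\tag{2}$$
The difference of valuations lies between the least and the greatest sum of $j$ of the $a_i$. ∎

If $E$ is logarithmic, $\nabla$ induces an $\mathcal O$-linear map
$$F\cap E\longrightarrow\big(E/(F\cap E)\big)\otimes\mathcal O(r),$$
the *second fundamental form* of $F$. It vanishes exactly when $F$ is $\nabla$-stable. Applying this to the sum of the first $j$ summands gives Bolibruch's estimate:
$$M\text{ irreducible}\ \Longrightarrow\ d_j-d_{j+1}\le r\ \text{ for all }j.\tag{3}$$

### 2.3 Proof of the corollary

The upper bound follows from (i) and (iii), since $4\le2k^{5/6}$. For even $n\ge k$, parts (i) and (ii) give a $\chi$ with
$$e(\chi)\ge\frac r2-\frac r{2(n-1)}>\frac{r-1}2 .$$
As $e(\chi)$ is an integer, it is at least $\lceil r/2\rceil$.

For $n=3,4$, the lower bounds come from (i) and (ii). For the upper bounds, use the last assertion of (iii) if $\chi$ is reducible, and the Bolibruch–Kostov theorem if it is irreducible. ∎

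## 3. Proof of (i)

The inequality $e(\chi)\le e_p(\chi)$ is clear.

### 3.1 Saturation

Let $L$ be a lattice of Poincaré rank $s$. It is contained in a logarithmic lattice, so there is a smallest logarithmic lattice $L^+$ containing it. This is the saturation of Gérard and Levelt [GL].

**Lemma 3.1.** *Consecutive invariants of $L$ in $L^+$ differ by at most $s$.*

*Proof.* Write $L^+=\bigoplus\mathfrak oe_i$ and $L=\bigoplus\mathfrak oz^{a_i}e_i$, with $0\le a_1\le\dots\le a_n$. Suppose that $a_{j+1}-a_j>s$. For $i\le j$ we have $\theta e_i\in z^{-a_i-s}L$, so the coordinates of $\theta e_i$ of index greater than $j$ are divisible by $z$. Therefore $\mathfrak oe_1+\dots+\mathfrak oe_j+zL^+$ is logarithmic. It contains $L$ and is smaller than $L^+$, a contradiction. ∎

A trivial extension has level $0$. Saturating it at each point of $S$ and applying Lemma 2.2(2) gives $\ell(\chi)\le e(\chi)$.

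### 3.2 A commutative model

Put $V=\mathbb C[x]/(x^n)$ and $R=\mathfrak o[x]/(x^n)$. In the rest of §3, the entries of $N,K\in\mathbb Z^n$ are indexed by $0,\dots,n-1$. For a basis $f=(f_i)$ of $V$, define subspaces of $R[1/z]$ by
$$J_K=\bigoplus_i\mathfrak o\,z^{K_i}x^i,\qquad\Gamma_N(f)=\bigoplus_i\mathbb C[z^{-1}]\,z^{N_i-1}f_i .$$
We write $\Gamma_N$ when $f_i=x^i$. We write $N\to K$ if $\Gamma_N\oplus uJ_K=R[1/z]$ for some $u\in R^\times$. Clearly $N\to N$.

If all $|N_i|\le c$ and $z^cR\subset L\subset z^{-c}R$, then complementarity of $\Gamma_N(f)$ and $L$ can be tested in the finite-dimensional space $z^{-c}R/z^cR$. It is therefore an open condition in the families below.

Let $N^\uparrow$ denote the nondecreasing rearrangement of $N$.

**Lemma 3.2.** *If $N^\uparrow\to K$, then for every basis $f$ there is a $u\in R^\times$ with $\Gamma_N(f)\oplus uJ_K=R[1/z]$. In particular $N\to K$.*

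*Proof.* Let $U\subset V$ have codimension $j$. We first show that, for all but finitely many $c\in\mathbb C$,
$$e^{cx}U\cap\langle1,x,\dots,x^{j-1}\rangle=0.\tag{4}$$
Identify $V^*$ with the polynomials $\varphi(y)$ of degree less than $n$, by $\langle x^i,\varphi\rangle=\varphi^{(i)}(0)$. Then $\langle e^{-cx}x^i,\varphi\rangle=\varphi^{(i)}(-c)$. So (4) says that the Wronskian of a basis of $U^\perp$ does not vanish at $-c$, and this Wronskian is a nonzero polynomial.

Now $\Gamma_N(f)=\bigoplus_\nu z^\nu U_\nu$, where $U_\nu=\langle f_i:N_i>\nu\rangle$. After multiplying $f$ by a unit $e^{cx}$, we may assume that every $U_\nu$ satisfies (4) with $c=0$.

The automorphism $h_t:x\mapsto x/t$ preserves $R^\times$ and $J_K$. As $t\to0$, the space $h_tU_\nu$ tends to the span of the last $\dim U_\nu$ monomials. Hence $h_t\Gamma_N(f)$ tends to $\Gamma_{N^\uparrow}$, and for small $t\neq0$ it is complementary to some $uJ_K$. Apply $h_t^{-1}$. ∎

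**Lemma 3.3.** *If $y\in P_n$ is nonincreasing, then $2y-\rho\in P_n$.*

*Proof.* Put $Y_i=y_1+\dots+y_i$. Within the hyperplane $Y_n=0$, such vectors form the polytope defined by $y_i\ge y_{i+1}$ and $Y_i\le q_i$ for $0<i<n$. It suffices to treat its vertices.

If $Y_i=q_i$, then $y_i-y_{i+1}\ge2q_i-q_{i-1}-q_{i+1}=1$. So the two constraints with index $i$ are never both equalities. At a vertex at least $n-1$ constraints are equalities, hence exactly one for each $i$. This means that $y$ is obtained by averaging $\rho$ over consecutive blocks. Then $2y-\rho$ is $\rho$ with each block reversed. ∎

**Proposition 3.4.** *Let $g\ge1$ be an integer, and let $N\in\mathbb Z^n$ satisfy $\bar N\in gP_n$. Then $N^\uparrow\to K$ for some $K$ with $0\le K_{i+1}-K_i\le g+1$.*

*Proof.* We may assume $N=N^\uparrow$. Put $\tau=(0,1,\dots,n-1)$ and $N'=N-\tau$. We claim that $N'\to K'$ for some $K'$ with $0\le K'_{i+1}-K'_i\le g$.

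If $g=1$, then $N'_{i+1}\ge N'_i-1$ and $N'_0\ge N'_{n-1}$. Read cyclically, $N'$ never drops by more than $1$, so its values fill an interval of integers. Take $K'=N'^{\uparrow}$ and apply Lemma 3.2.

If $g\ge2$, Lemma 3.3 with the order of the entries reversed gives
$$\overline{N'}=\Big(1-\frac2g\Big)\bar N+\Big(\frac2g\bar N-\bar\tau\Big)\in(g-2)P_n+P_n=(g-1)P_n .$$
The claim follows by induction on $g$ and Lemma 3.2.

The automorphism $x\mapsto zx$ of $R[1/z]$ maps $\Gamma_{N'}$ onto $\Gamma_N$, maps $J_{K'}$ onto $J_{K'+\tau}$, and maps $R^\times$ into $R^\times$. Therefore $N\to K'+\tau$. ∎

### 3.3 The proof

Take a logarithmic extension of level $\ell(\chi)$. We change only its lattice $L$ at $p$.

Choose a basis $e_1,\dots,e_n$ as in Lemma 2.1. The lattice $L_1=\bigoplus\mathfrak oz^{i-1}e_i$ is logarithmic, and its residue has distinct eigenvalues. So $L_1$ has a basis $v,\theta v,\dots,\theta^{n-1}v$. Put
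$$L_2=\bigoplus_{i=0}^{n-1}\mathfrak o\,z^i\theta^iv,\qquad\vartheta=z\theta .$$
Then $\vartheta$ preserves $L_2$ and acts on $L_2/zL_2$ as a single nilpotent Jordan block. By Lemma 2.2(2), the extension $E_2$ with lattice $L_2$ has level at most $g=\lceil\ell(\chi)\rceil+2$.

Write $E_2\simeq\bigoplus\mathcal O(N_i)$. There is a basis $(f_i)$ of $L_2$ such that the sections of $E_2$ over $\mathbb P^1\setminus\{p\}$ form the space $z\Gamma$, where
$$\Gamma=\bigoplus_i\mathbb C[z^{-1}]\,z^{N_i-1}f_i .$$
If $E'$ is obtained by replacing $L_2$ by $L'$, then $H^0(E'(-1))\simeq\Gamma\cap L'$ and $H^1(E'(-1))\simeq M_p/(\Gamma+L')$. So $E'$ is trivial exactly when $\Gamma\oplus L'=M_p$.

In the basis $(f_i)$ we have $\vartheta=z^2\frac d{dz}+A(z)$. Identify $\bigoplus\mathbb Cf_i$ with $V$ so that $A(0)$ is multiplication by $x$. Then $L_2=R$ and $\Gamma=\Gamma_N(f)$. Proposition 3.4 and Lemma 3.2 give $u\in R^\times$ and $K$ with
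$$\Gamma\oplus uJ_K=M_p,\qquad0\le K_{i+1}-K_i\le g+1 .$$

For $t\in\mathbb C$ put
$$\vartheta_t=tz^2\frac d{dz}+A(tz),\qquad\Lambda_t=\bigoplus_{i=0}^{n-1}\mathfrak o\,z^{K_i}\vartheta_t^{\,i}u .$$
The vectors $\vartheta_t^{\,i}u$ are congruent to $x^iu$ modulo $z$, so they form a basis of $R$. Modulo any power of $z$ they depend polynomially on $t$. Since $\Lambda_0=uJ_K$, the lattice $\Lambda_t$ is complementary to $\Gamma$ for some $t\ne0$.

The substitution $z\mapsto tz$ preserves $\Gamma$ and $R$, and conjugates $\vartheta$ into $\vartheta_t$. Undoing it, we find $w$ such that $(\vartheta^iw)_{0\le i<n}$ is a basis of $L_2$ and
$$L'=\bigoplus_i\mathfrak o\,z^{K_i}\vartheta^iw$$
is complementary to $\Gamma$.

Finally, $z^{g+1}\vartheta L'\subset L'$, because $K_{i+1}\le K_i+g+1$ and $z^{K_{n-1}}L_2\subset L'$. So $L'$ has Poincaré rank at most $g+2=\lceil\ell(\chi)\rceil+4$. ∎

## 4. Proof of (ii)

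Put $m=n-1$ and $h=\lfloor r(m-1)/2\rfloor$. We may assume $h\ge1$.

### 4.1 Construction of the representation

Choose a global coordinate $z$ with $\infty\in S$. Let $\Phi$ be the monic polynomial of degree $r+1$ vanishing at the other points of $S$, and put $D=\Phi\frac d{dz}$. Consider the operators
$$Q=D^m+\Phi\sum_{i=2}^mc_i(z)D^{m-i},\qquad c_i\in\mathbb C[z],\quad\deg c_i\le(i-1)r-1 .$$
At each finite point of $S$, the operator $Q$ is regular singular and all its exponents are $0$. At infinity,
$$Qz^\lambda=z^{\lambda+mr}\big(Q_0(\lambda)+z^{-1}Q_1(\lambda)+\cdots\big).$$
The leading coefficient of $D^jz^\lambda$ is $\lambda(\lambda+r)\cdots(\lambda+(j-1)r)$. By choosing the top coefficients of the $c_i$, we can therefore make $Q_0$ any monic polynomial of degree $m$ whose roots have sum $-rm(m-1)/2$.

- If $r(m-1)=2h$, take $Q_0=(\lambda+h)^m$.
- If $r(m-1)=2h+1$, then $m$ is even. Take $Q_0=(\lambda+h)^{m/2}(\lambda+h+1)^{m/2}$. Changing the coefficient of $z^{2h-1}$ in $c_m$ adds a constant to $Q_1$, so we can also arrange $Q_1(-h)\ne0$.

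By the Frobenius method, near each $p\in S$ the solutions of $Qu=0$ are polynomials in a local logarithm with holomorphic coefficients. At infinity these coefficients are $O(z^{-h})$.

At each $p$, some solution has degree $m-1$ in the logarithm. This is classical when all exponents are equal. In the second case above, start at infinity with $z^{-h}T^{m/2-1}$, where $T=\log z$. The next term $z^{-h-1}f(T)$ satisfies
$$Q_0(-h-1+\partial_T)f=-Q_1(-h+\partial_T)\,T^{m/2-1},$$
which forces $\deg f=m-1$.

Let $u_p\ne0$ be the coefficient of $\log^{m-1}$ in such a solution. It is itself a solution, so $u_p(p)\ne0$ when $p$ is finite. For every $p\in S$, the linear form $B\mapsto\operatorname{Res}_p(Bu_p\,dz/\Phi)$ on $\mathbb C[z]$ is nonzero. Choose $B$ on which none of these forms vanishes, and consider
$$Qu=0,\qquad Dy=Bu .$$
This is a regular singular system for $(u,Du,\dots,D^{m-1}u,y)$, holomorphic outside $S$. Let $\chi$ be its monodromy. At each $p$, some solution $y=\int Bu\,dz/\Phi$ has degree $m=n-1$ in the logarithm. So every local monodromy of $\chi$ is a single unipotent Jordan block.

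### 4.2 The proof

The vector $\varepsilon=(0,\dots,0,1)$ is horizontal. Let $t$ be a local coordinate at $p\in S$. A fundamental matrix has the form $U(t)t^{\mathcal N}$, with $U$ meromorphic and $\mathcal N$ a nilpotent Jordan block. Let $W$ be the $\mathbb C$-span of the columns of $U$. Then $\theta$ acts nilpotently on $W$, with kernel $\mathbb C\varepsilon$. The first row of $U$ is holomorphic, and for $p=\infty$ it is divisible by $t^h$.

Let $E$ be any logarithmic extension. Without changing its level, we may assume $\varepsilon\in L_p\setminus tL_p$ for each $p$.

We claim that $L_p\subset W[[t]]$. Otherwise $L_p$ contains an element with leading term $t^\nu w$, where $\nu<0$ and $0\ne w\in W$. Take $c>0$ with $t^cW[[t]]\subset L_p$. The generalized eigenspaces of $\theta$ on $t^\nu W[[t]]/t^cW[[t]]$ are the spaces $t^jW$, so $t^\nu w\in L_p$. Applying a power of $\theta-\nu$ gives $t^\nu\varepsilon\in L_p$, a contradiction.

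It follows that the first coordinate defines a nonzero map $E\to\mathcal O(-h)$, so $d_n\le-h$. Since $\varepsilon$ is a global section, $d_1\ge0$. Therefore
$$(n-1)\,\ell(E)\ge d_1-d_n\ge h .\qquad∎$$

## 5. Proof of (iii)

### 5.1 Steps

**Definition 5.1.** Let $E$ be a logarithmic extension and $a\ge1$ an integer. A *step of size $a$ at $p$* replaces $L_p$ by a logarithmic lattice in which the invariants of $L_p$ form an arithmetic progression of difference $a$.

In §§5.1–5.3 the connection $M$ is irreducible of dimension $m$, and $q_j$, $\rho$, $c_{ij}$ refer to this dimension. We fix a logarithmic extension $E$. For each $p\in S$, we let $E_p$ be obtained from $E$ by an arbitrary step of size $a$ at $p$.

**Proposition 5.2.** *Let $F\subset M$ have dimension $j$. Suppose that its second fundamental form has rank one and that $\delta_E(F)\ge0$. Then*
$$\frac1k\sum_{p\in S}\big(\delta_{E_p}(F)-\delta_E(F)+a\,q_j\big)\le4\sqrt a\,q_j .$$

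By Lemma 2.2(2), a step can lower $\delta_E(F)$ by at most $aq_j$. The proposition says that for large $a$ this is nearly attained on average. We prove it in §5.3, after giving its application.

### 5.2 The proof: irreducible case

Norms and distances are Euclidean.

**Proposition 5.3.** *Let $g\ge a$, and assume that $g>r/2$ or $m\le3$. Put*
$$\eta=\operatorname{dist}\big(\bar d(E),gP_m\big),\qquad\eta_p=\operatorname{dist}\big(\bar d(E_p),(g-a)P_m\big).$$
*Then*
$$\frac1k\sum_{p\in S}\eta_p^2\le\eta^2+4\sqrt a\,m^{3/2}\eta+a^2m^3 .$$

*Proof.* Write $E=\bigoplus\mathcal O(d_i)$. Let $\pi$ be the point of $gP_m$ nearest to $\bar d$, and put $w=\bar d-\pi$. Number the summands so that $w$ is nonincreasing, and let $F_j$ be the generic fibre of the sum of the first $j$. Call $j$ a *break* if $w_j>w_{j+1}$.

For a vector $x$ with sum zero,
$$\langle w,x\rangle=\sum_j(w_j-w_{j+1})(x_1+\dots+x_j).\tag{5}$$
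The point $\pi$ maximizes $\langle w,\cdot\rangle$ on $gP_m$. Comparing it with $g\rho$ gives
$$\pi_1+\dots+\pi_j=g\,q_j\quad\text{at every break }j.\tag{6}$$

Let $j$ be a break. We check that Proposition 5.2 applies to $F_j$. The partial sums of $w$ are nonnegative, so $\delta_E(F_j)\ge0$. For $i<i'\le j<l<l'$, equation (6) and the inequalities defining $gP_m$ give
$$\pi_i+\pi_{i'}\ge g(q_j-q_{j-2}),\qquad\pi_l+\pi_{l'}\le g(q_{j+2}-q_j).$$
Hence $d_i+d_{i'}-d_l-d_{l'}\ge4g$. If $g>r/2$, every $2\times2$ minor of the second fundamental form of $F_j$ is a section of a line bundle of negative degree, so it vanishes. If $m\le3$, there are no such minors. By irreducibility the form is nonzero, so it has rank one.

Define $\beta^p\in\mathbb R^m$ by
$$\beta^p_1+\dots+\beta^p_j=\delta_{E_p}(F_j)-\delta_E(F_j)\qquad(1\le j\le m).$$
The degrees of the graded pieces of the flag $(F_j\cap E_p)$, minus their mean, are the entries of $\bar d+\beta^p$. After scaling, the new lattice $L'$ satisfies $z^{a(m-1)}L'\subset L_p\subset L'$, and the slope has increased by $a(m-1)/2$. Therefore $|\beta^p_i|\le a(m-1)/2$.

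The distance to $(g-a)P_m$ is a convex symmetric function, and $(1-a/g)\pi\in(g-a)P_m$. By Lemma 2.2(1),
$$\eta_p\le\big\|\bar d+\beta^p-(1-a/g)\pi\big\|=\|w+\zeta^p\|,\qquad\zeta^p=\beta^p+\frac ag\pi .$$
We have $\|w\|=\eta$ and $\|\zeta^p\|^2\le a^2m^3$. By (5), (6) and Proposition 5.2,
$$\frac1k\sum_p\langle w,\zeta^p\rangle\le4\sqrt a\sum_j(w_j-w_{j+1})q_j=4\sqrt a\,\langle w,\rho\rangle\le2\sqrt a\,m^{3/2}\eta .$$
Expanding $\|w+\zeta^p\|^2$ and averaging gives the result. ∎

### 5.3 Proof of Proposition 5.2

We begin with a transversality lemma.

**Lemma 5.4.** *Let $y\in M_p$ be such that $y,\theta y,\dots,\theta^{m-1}y$ is a basis of $M_p$. Let $L_y$ be the lattice it spans, and put $\omega_i=y\wedge\theta y\wedge\dots\wedge\theta^{i-1}y$. If $\gamma_1\le\dots\le\gamma_m$ are the invariants of $L_y$ in a logarithmic lattice $L'$, then*
$$v_{L'}(\omega_i)=\gamma_1+\dots+\gamma_i .$$

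*Proof.* The module $\sum_{i\ge0}\mathfrak o\,\theta^iy$ is contained in a logarithmic lattice, so it is itself one. Its residue has $y$ as a cyclic vector. By Nakayama's lemma it equals $L_y$, so $L_y$ is logarithmic.

Take a basis $(e_l)$ of $L'$ such that the $\epsilon_l=z^{\gamma_l}e_l$ form a basis of $L_y$. The image of $L_y\cap z^\nu L'$ in $L_y/zL_y$ is spanned by the $\epsilon_l$ with $\gamma_l\ge\nu$, and it is stable under the residue. If it has codimension $c$, the quotient by it therefore has basis $y,\dots,\theta^{c-1}y$.

Let $Y$ be the span of $y,\dots,\theta^{i-1}y$ in $L_y/zL_y$. Taking $\nu=\gamma_i$ shows that the coordinate forms with $\gamma_l<\gamma_i$ are independent on $Y$. Taking $\nu=\gamma_i+1$ shows that those with $\gamma_l\le\gamma_i$ span $Y^*$. So $\omega_i$ has a unit coordinate on some $\bigwedge_{l\in I}\epsilon_l$ with $\sum_{l\in I}\gamma_l=\gamma_1+\dots+\gamma_i$. This is the least possible value of the sum, which proves the lemma. ∎

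*Proof of Proposition 5.2.* Passing to the dual connection and to $F^\perp$ preserves the hypotheses, the steps and the value of $\delta$. So we may assume $j\le m/2$.

*The osculating flag.* Put $\partial=\nabla_{d/dz}$. We recall the classical argument showing that $F=\langle y,\partial y,\dots,\partial^{j-1}y\rangle$ for some $y$. This is clear for $j=1$. For $j\ge2$, the kernel $F'$ of the second fundamental form has dimension $j-1$. We have $F'+\partial F'\subset F$, with equality by irreducibility. So the second fundamental form of $F'$ has rank one, and induction applies.

By irreducibility, the spaces $G_i=\langle y,\dots,\partial^{i-1}y\rangle$ form a complete flag of $M$. Let $\mathcal L_i=(G_i\cap E)/(G_{i-1}\cap E)$. The connection induces nonzero maps $\mathcal L_i\to\mathcal L_{i+1}\otimes\mathcal O(r)$. Let $b_i(p)$ be their orders of vanishing at $p\in S$. Then
$$\deg\mathcal L_i-\deg\mathcal L_{i+1}\le r-\sum_pb_i(p).$$
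Put $D_p=\sum_ic_{ij}b_i(p)\ge0$. Formula (1) gives $\delta_E(F)\le rq_j-\sum_pD_p$. Since $\delta_E(F)\ge0$,
$$\sum_{p\in S}D_p\le k\,q_j.\tag{7}$$
By (7) and the concavity of the square root, it now suffices to prove, for each $p$,
$$\delta_{E_p}(F)-\delta_E(F)+a\,q_j\le4\sqrt{a\,q_jD_p}.\tag{8}$$

*The local estimate.* Let $L,L'$ be the lattices of $E,E_p$ at $p$. Scale $L'$ so that the invariants of $L$ in $L'$ are $0,a,\dots,(m-1)a$. Multiply $y$ by a power of $z$ so that $v_L(y)=0$; this does not change the flag.

Put $x_1=0$ and $x_{i+1}=x_i+b_i(p)$. The image of $\theta^{i-1}y$ in $\mathcal L_i$ has order $x_i$, so $v_L(\omega_i)=x_1+\dots+x_i$. By Lemma 5.4, the $x_i$ are the invariants of $L_y$ in $L$.

Let $\gamma_i$ be the invariants of $L_y$ in $L'$. We have Weyl's inequalities
$$\gamma_i\le a(i+t-1)+x_{m-t}\qquad(0\le t\le m-i).\tag{9}$$
Indeed, adapted bases give three subspaces of $M_p$:

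- one of dimension $i+t$ on which $v_{L'}-v_L\le a(i+t-1)$;
- one of dimension $m-t$ on which $v_L-v_{L_y}\le x_{m-t}$;
- one of dimension $m-i+1$ on which $v_{L'}-v_{L_y}\ge\gamma_i$.

Their dimensions add up to $2m+1$, so they share a nonzero vector. This proves (9).

Let $\xi$ be the mean of $x_1,\dots,x_j$, and let $0\le t<m-j$. Formula (2), Lemma 5.4 and (9) give
$$\delta_{E_p}(F)-\delta_E(F)=\sum_{i\le j}(\gamma_i-x_i)-\frac{aj(m-1)}2\le-a\,q_j+ajt+j(x_{m-t}-\xi).$$
Since $x$ is nondecreasing, (1) gives
$$(t+1)(x_{m-t}-\xi)\le\sum_{i>j}(x_i-\xi)=\frac mjD_p .$$
So the left side of (8) is at most $ajt+mD_p/(t+1)$.

Take $t=\lfloor\sqrt{mD_p/(aj)}\rfloor$. If $t<m-j$, this bound is at most $2\sqrt{ajmD_p}$, and (8) follows from $jm\le4q_j$. If $t\ge m-j$, then $D_p\ge aj(m-j)^2/m\ge aq_j$. In that case (8) holds because its left side is at most $2aq_j$, by Lemma 2.2(2). ∎

### 5.4 The general case

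Let $M$ be arbitrary, of dimension $n$. Fix a composition series, with successive quotients of dimensions $m_1,m_2,\dots$, starting from the subobject. It divides $\{1,\dots,n\}$ into consecutive blocks. A logarithmic extension $E$ induces a logarithmic extension $E^c$ of the $c$-th quotient.

Put $s=\frac{(n-2)r}{2(n-1)}$ if all $m_c\le3$, and $s=r/2$ otherwise. In both cases
$$(n-2)(r-s)\le ns.\tag{10}$$

**(a) The initial extension.** There is a logarithmic extension with
$$\sum_c|\deg E^c|\le\tfrac12n\sqrt k.\tag{11}$$
To see this, choose the representatives of the residue eigenvalues at random, independently for each point and each class modulo $\mathbb Z$. If the real parts in a class are congruent to $\alpha\in[0,1)$, take real part $\alpha$ with probability $1-\alpha$ and $\alpha-1$ with probability $\alpha$. This has mean $0$ and variance at most $1/4$. By Fuchs's relation, $\deg E^c$ has mean $0$ and variance at most $km_c^2/4$. So (11) holds in expectation, and hence for some choice.

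Let $b\in\mathbb R^n$ equal the slope of this $E^c$ on block $c$. By (11), every sum of entries of $\bar b$ is at most $n\sqrt k/2$. Since $q_j\ge n/4$ for $0<j<n$,
$$\bar b\in2\sqrt k\,P_n.\tag{12}$$

**(b) The iteration.** Put
$$a=\lceil\sqrt k\rceil,\qquad T=\lfloor(r-s)/a\rfloor,\qquad g_t=r-ta .$$
A *move at $p$* is the following operation. Take a triangular basis $(e_i)$ of $L_p$ adapted to the composition series, and replace $e_i$ by $z^{a_i}e_i$. Here $a_1=0$, and $a_{i+1}-a_i$ equals $a$ if $i$ and $i+1$ lie in the same block and $0$ otherwise. The result is logarithmic, and each $E^c$ undergoes a step of size $a$ at $p$.

We perform $T$ moves. After $t$ of them, define $\epsilon_t\ge0$ by
$$n^3\epsilon_t^2=\sum_c\operatorname{dist}\big(\bar d(E^c),g_tP_{m_c}\big)^2 .$$
By (3), $\epsilon_0=0$. For $t<T$ we have $g_t\ge s+a$, so Proposition 5.3 applies to every constituent. Sum it over $c$, and use the Cauchy–Schwarz inequality and $\sum m_c^3\le n^3$. This gives a point $p$ at which a move yields
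$$\epsilon_{t+1}^2\le\epsilon_t^2+4\sqrt a\,\epsilon_t+a^2 .$$
By induction, $\epsilon_t\le2t\sqrt a+a\sqrt t$. Since $T\le k/a$ and $\sqrt k\le a\le2\sqrt k$, we obtain $\epsilon_T\le4k^{3/4}$.

Let $E$ now be the final extension. Put $g=g_T$, so that $s\le g<s+a$ and $g\le k$. Let $\sigma$ be the concatenation of the $d(E^c)$. Then
$$\bar\sigma=\bar b+u+\pi+w,\qquad\|w\|\le4k^{3/4}n^{3/2}.\tag{13}$$
Here the restriction of $\pi$ to block $c$ is the point of $gP_{m_c}$ nearest to $\bar d(E^c)$, and $w$ is the remainder. The vector $u$ records the changes of the slopes. It has sum zero, is constant on blocks, and its values satisfy
$$u_c-u_{c+1}=Ta\,\frac{m_c+m_{c+1}-2}2 .$$

**(c) The main term.** We show that $u+\pi\in gP_n$.

By (10), $(n-2)Ta\le ng$. Since $m_c+m_{c+1}\le n$, this gives
$$0\le u_c-u_{c+1}\le g\,\frac{m_c+m_{c+1}}2 .$$
The right side is the corresponding difference for the block average of $g\rho$, which lies in $gP_n$. By (1), $u\in gP_n$.

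Let $I$ have $j_c$ elements in block $c$. The sum of $\pi$ over $I$ is at most $\frac g2\sum_cj_c(m_c-j_c)$. So it suffices to prove
$$\sum_cj_cu_c\le\frac g2\sum_{c\ne c'}j_c(m_{c'}-j_{c'}).$$
Both sides are affine in each $j_c$, so we may assume that every $j_c$ is $0$ or $m_c$. The right side is then $gq_{|I|}$, and the inequality holds because $u\in gP_n$.

**(d) The error term.** Put $x=u+\pi+w$. We show that $x\in(g+28k^{5/6})P_n$.

Write $\max_ix_i=g\frac{n-1}2+H$, and suppose that $H>0$. Consider a block containing this maximum. Its mean is $u_c\le g\frac{n-1}2$, and its consecutive entries differ by at most $r$, by (3). Hence at least $H/(2r)$ of its entries are at least $g\frac{n-1}2+\frac H2$. At these indices $w_i\ge H/2$, by (c). Thus $H^3/(8r)\le\|w\|^2$, and (13) gives
$$H\le6k^{5/6}n .$$
This bound is trivially true if $H\le0$.

Let $|I|=j$ with $0<j\le n/2$. If $j\le k^{-1/6}n$, then
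$$\sum_{i\in I}x_i-g\,q_j\le j\Big(g\,\frac{j-1}2+H\Big)\le7k^{5/6}jn .$$
If $j>k^{-1/6}n$, then (c) and (13) give
$$\sum_{i\in I}x_i-g\,q_j\le\sqrt j\,\|w\|\le4k^{5/6}jn .$$
Since $jn\le4q_j$, both bounds are at most $28k^{5/6}q_j$. For $|I|>n/2$, apply the same argument to $-x$ and the complement of $I$. This proves the assertion.

Finally, by (12), (13) and Lemma 2.2(1),
$$\ell(E)\le s+a+2\sqrt k+28k^{5/6}\le s+32k^{5/6}.\qquad∎$$
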